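\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\sm}{\smallsetminus}

\title[Strong recurrence and orbit closures]{Strong recurrence of quasi-periodic integrals and orbit closures in the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a smooth real function of zero mean on the torus $\T^m$, and let $\om\in\R^m$ have rationally independent coordinates. We study the integral $\int_0^tf(x+s\om)\,ds$, with no Diophantine condition on $\om$ and no exceptional set of phases $x$.

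First, we prove that for every $x$ the integral and the point $x+t\om$ return arbitrarily close to their initial values at the same times. This is the strong form of Kozlov's recurrence problem. In arbitrary dimension it was known for almost every phase, while for every phase only the recurrence of the integral alone was known.

Second, we describe all orbit closures of the associated flow on $\T^m\times\R$. Unless $f$ is a coboundary, each of them is the whole cylinder or the region on one side of a semicontinuous graph, and there are no minimal sets. The proofs use a one-sided substitute for the Denjoy--Koksma inequality, obtained from the geometry of numbers, and an argument that forces a dimension to jump.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The background of this work}
For an irrational linear flow on $\T^2$, the Denjoy--Koksma inequality supplies return times at which the integrals of a smooth function of zero mean are uniformly small. Much of the topological theory of the associated cylinder flow rests on this fact. Yoccoz \cite{Yo} showed that it fails as soon as there are three frequencies, even for analytic functions.

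We show that a one-sided version of it holds in every dimension, and that this version suffices to recover the two main topological consequences: the recurrence of all orbits and the absence of minimal sets. We begin by recalling both problems.

\subsection{Integrals of conditionally periodic functions}
Throughout, $m\ge2$, $\T^m=\R^m/\Z^m$, and $\om\in\R^m$ satisfies $k\cdot\om\ne0$ for all $k\in\Z^m\sm\{0\}$. We write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to the nearest integer point. The function $f:\T^m\to\R$ is continuous and has zero mean, and
\[
I(t,x):=\int_0^tf(x+s\om)\,ds .
\]
The point $x$ is called the \textit{phase}.

\begin{defn}
The integral is \textit{recurrent} at $x$ if $\liminf_{t\to+\infty}|I(t,x)|=0$. It is \textit{strongly recurrent} at $x$ if there are $t_\nu\to+\infty$ with
\[
\|t_\nu\om\|\to0\quad\text{and}\quad I(t_\nu,x)\to0 .
\]
\end{defn}

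Strong recurrence says that a trajectory of the system $\dot y=\om$, $\dot s=f(y)$ on $\T^m\times\R$ is Poisson stable. If $\om$ is Diophantine and $f$ is smooth, this system has a continuous first integral $s-g(y)$ and there is nothing to prove. For general continuous $f$ the integral may tend to infinity, by an example going back to Poincar\'e (see \cite{Mo23}). Kozlov, motivated by rigid body dynamics, showed that smoothness restores strong recurrence when there are two frequencies.

\begin{thm}[\cite{Ko}; see {\cite[\S11.2]{Mo10}}]\label{thm:Kozlov}
If $m=2$ and $f\in C^2(\T^2)$, then the integral is strongly recurrent at every phase.
\end{thm}

Kozlov conjectured that recurrence persists for more frequencies. This was proved for $m=3$ by Moshchevitin \cite{Mo95}, for odd functions by Konyagin \cite{Kon}, and then in general.

\begin{thm}[Moshchevitin \cite{Mo98}]\label{thm:Mosh}
For each $m$ there is $r$ such that, if $f\in C^r(\T^m)$, the integral is recurrent at every phase.
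\end{thm}

This statement does not locate the point $x+t\om$. For instance, an integral that changes sign at arbitrarily large times is automatically recurrent, wherever on the torus its zeros occur. The strong form is known in all dimensions if a null set of phases is discarded, by methods in the tradition of Krygin, Atkinson \cite{At} and Shneiberg \cite{Sh}.

\begin{thm}[Denisova \cite{De}; see also \cite{Ry}]\label{thm:Denisova}
The integral is strongly recurrent at almost every phase. For almost every $x$ with $f(x)\ne0$ one can moreover arrange that $I(t_\nu,x)=0$.
\end{thm}

These results leave the following question, which to our knowledge has remained open even for analytic $f$.

\begin{ques}\label{ques:main}
Let $m$ and $\om$ be arbitrary and let $f$ be smooth. Is the integral strongly recurrent at every phase?
\end{ques}

Our first result gives a positive answer.

\begin{thm}\label{thm:recurrence}
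Let $f\in C^r(\T^m)$ with $r\ge m4^{m+2}$. For every $x\in\T^m$ there are integers $n_\nu\to+\infty$ such that
\[
\|n_\nu\om\|\to0\quad\text{and}\quad I(n_\nu,x)\to0 .
\]
If $f(x)\neq0$, there are also real $t_\nu\to+\infty$ with $\|t_\nu\om\|\to0$ and $I(t_\nu,x)=0$.
\end{thm}

The proof does not use Theorem~\ref{thm:Mosh}, so it gives a new proof of that theorem as well.

We turn to the second problem. A minimal translation $y\mapsto y+\theta$ of $\T^d$ and a continuous function $\psi:\T^d\to\R$ define the \textit{cylinder transformation}
\[
S(y,s):=(y+\theta,\,s+\psi(y))
\]
of $\T^d\times\R$. A \textit{minimal set} is a non-empty closed invariant set that contains no smaller one. If $\psi$ has non-zero mean, the minimal sets are the orbits. If $\psi=g(\cdot+\theta)-g$ with $g$ continuous, that is, if $\psi$ is a \textit{coboundary}, they are the vertical translates of the graph of $g$. In the remaining case $S$ has a dense orbit, but it may also have closed discrete ones, as Besicovitch \cite{Be} discovered. On the circle, regularity excludes this.

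\begin{thm}[Matsumoto--Shishikura \cite{MaSh}, Mentzen--Siemaszko \cite{MeSi}]\label{thm:MS}
Let $d=1$. If $\psi$ is continuous and of bounded variation, has zero mean and is not a coboundary, then $S$ has no minimal set.
\end{thm}

Fr\k{a}czek and Lema\'nczyk \cite[\S1]{FL} record the classification of the minimal sets of cylinder transformations over minimal rotations as an open problem. We solve it for smooth cocycles on tori of all dimensions, by describing every orbit closure.

\begin{thm}\label{thm:cylinder}
Let $\psi\in C^r(\T^d)$ have zero mean, where $d\ge1$ and $r\ge(d+1)4^{d+3}$. Then every point is recurrent under $S$ and under $S^{-1}$.

Suppose that $\psi$ is not a coboundary, and let $x\in\T^d$. The forward and backward orbits of $(x,0)$ have the same closure $\Omega$. According to the behaviour of the sums $\sum_{j=0}^{n-1}\psi(x+j\theta)$, $n\ge1$, exactly one of the following holds.
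\begin{enumerate}
\item The sums are unbounded above and below, and $\Omega=\T^d\times\R$.
\item The sums are bounded below, and $\Omega=\{(y,s):s\ge\varphi(y)\}$ for a lower semicontinuous $\varphi:\T^d\to\R\cup\{+\infty\}$ with $\varphi(x)=0$.
\item The sums are bounded above, and $\Omega=\{(y,s):s\le\varphi(y)\}$ for an upper semicontinuous $\varphi:\T^d\to\R\cup\{-\infty\}$ with $\varphi(x)=0$.
\end{enumerate}
Moreover, in this case $S$ has no minimal set.
\end{thm}

Theorems~\ref{thm:recurrence} and~\ref{thm:cylinder} both follow from Theorem~\ref{thm:main} below, as we show in \S\ref{sec:cylinder}. Smoothness enters only through the next statement. For $C\ge0$ put
\[
Y_C:=\{y\in\T^m: I(t,y)\ge-C\text{ for all }t\ge0\}.
\]

\begin{thm}[One-sided Denjoy--Koksma property]\label{thm:DK}
There is a sequence $T_\nu\to+\infty$ with $\|T_\nu\om\|\to0$, depending only on $\om$, with the following property. For every $f\in C^r(\T^m)$ of zero mean with $r\ge m4^{m+2}$, and every $C\ge0$,
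\[
I(T_\nu,y)\to0\quad\text{uniformly in }y\in Y_C .
\]
\end{thm}

\begin{rem}
Yoccoz \cite{Yo} constructed a minimal translation of $\T^2$ and an analytic complex-valued function of zero mean whose Birkhoff sums tend to infinity in modulus almost everywhere. So Theorem~\ref{thm:recurrence} fails for functions with values in $\R^2$, and $Y_C$ cannot be replaced by $\T^m$ in Theorem~\ref{thm:DK}.
\end{rem}

\begin{rem}
The required smoothness must grow with the dimension. Indeed, for every $r$ there are $d$ and a cylinder transformation over $\T^d$ with a $C^r$ cocycle of zero mean that has a discrete orbit \cite{FL}. For conditions involving the Diophantine exponents of the frequency vector, see \cite[\S8]{Mo23}.
\end{rem}

\subsection{Some remaining problems}
\subsubsection*{Smoothness}
We have not optimised the bound $m4^{m+2}$, and we do not determine the least smoothness for which Theorems~\ref{thm:recurrence} and~\ref{thm:cylinder} hold.

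\subsubsection*{The boundary functions}
When do two points of type (2) in Theorem~\ref{thm:cylinder} give functions $\varphi$ that differ by a constant?

\subsubsection*{Other base flows}
Is every point recurrent for a smooth cocycle of zero mean over a minimal nilflow?

\section{From integrals to orbits in the cylinder}\label{sec:cylinder}
Here we fix notation, state the main theorem in its dynamical form, and deduce Theorems~\ref{thm:recurrence} and~\ref{thm:cylinder} from it.

\subsection{The cylinder flow}
Let $Z:=\T^m\times\R$. We call the last coordinate the \textit{height}. The identity $I(t+t',y)=I(t,y)+I(t',y+t\om)$ shows that
\[
\Phi_t(y,s):=(y+t\om,\ s+I(t,y))
\]
is a flow on $Z$. It commutes with the vertical translations $\tau_c(y,s):=(y,s+c)$. A set is \textit{invariant} if it is preserved by $\Phi_t$ for all $t\in\R$.

Let $L^\pm(z)$ be the set of accumulation points of $\Phi_tz$ as $t\to\pm\infty$. These sets are closed and invariant, so
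\begin{equation}\label{eq:inherit}
z'\in L^+(z)\ \Longrightarrow\ L^+(z')\subset L^+(z).
\end{equation}
The integral is strongly recurrent at $x$ exactly when $(x,0)\in L^+(x,0)$.

\subsection{Symmetries}\label{sec:sym}
Replacing $f$ by $-f$ reverses the height. Replacing $f$ by $f^*(y):=-f(-y)$ reverses time, because the integral of $f^*$ is
\[
I^*(t,y)=I(-t,-y).
\]
Neither operation changes $\om$. In particular, for $f$ and $T_\nu$ as in Theorem~\ref{thm:DK}, that theorem applied to $f$ and to $f^*$ gives, for each $C$,
\begin{equation}\label{eq:twosided}
I(\pm T_\nu,y)\to0\quad\text{uniformly on }\{y: I(t,y)\ge-C\text{ for all }t\in\R\}.
\end{equation}

\subsection{Coboundaries}
We call $f$ a \textit{coboundary} if $I(t,y)=g(y+t\om)-g(y)$ for a continuous $g:\T^m\to\R$. Part (a) of the next lemma is the classical Gottschalk--Hedlund criterion \cite[Chapter 14]{GH}.

\begin{lem}\label{lem:cob}
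Each of the following conditions implies that $f$ is a coboundary.
\begin{enumerate}
\item[(a)] For some $x$, the function $I(\cdot,x)$ is bounded on $[0,\infty)$.
\item[(b)] There are an invariant set $\Omega\subset\T^m\times[-C,\infty)$ and $a\in\R$ such that the projection of $\Omega\cap\{s\le a\}$ to $\T^m$ has non-empty interior.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The set $L^+(x,0)$ is compact and non-empty, so it contains a compact minimal set $\Omega_0$. This set projects onto $\T^m$. If $(y,s)$ and $(y,s+c)$ both lie in $\Omega_0$, then $\tau_c\Omega_0=\Omega_0$ by minimality, and $c=0$ by compactness. So $\Omega_0$ is the graph of a continuous function $g$, and its invariance is the required identity.

(b) There is $\ell$ such that every orbit in $\T^m$ meets the projection within time $\ell$. Hence above every $y$ there is a point of $\Omega$ of height at most $a':=a+\ell\max|f|$. By invariance, $I(t,y)\ge-C-a'$ for all $t\in\R$ and all $y$. Since $I(t,y)=-I(-t,y+t\om)$, the function $I$ is bounded, and (a) applies.
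\end{proof}

\subsection{The main theorem}
\begin{thm}\label{thm:main}
Let $f\in C^r(\T^m)$ with $r\ge m4^{m+2}$. For every $z\in Z$, both $L^+(z)$ and $L^-(z)$ coincide with the closure of the orbit of $z$.

Suppose that $f$ is not a coboundary, and let $\Omega$ be the closure of the orbit of $(x,0)$. Exactly one of the following holds.
\begin{enumerate}
\item $I(\cdot,x)$ is unbounded above and below on $[0,\infty)$, and $\Omega=Z$.
\item $I(\cdot,x)$ is bounded below on $[0,\infty)$, and $\Omega=\{(y,s):s\ge\varphi(y)\}$. Here $\varphi:\T^m\to\R\cup\{+\infty\}$ is lower semicontinuous, vanishes at $x$, is infinite on a residual set, and satisfies $\varphi(y+t\om)=\varphi(y)+I(t,y)$.
\item $I(\cdot,x)$ is bounded above on $[0,\infty)$, and $\Omega$ has the description in \textup{(2)} with the height reversed.
\end{enumerate}
Moreover, in this case the flow has no minimal set.
\end{thm}

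\begin{proof}[Proof of Theorem~\ref{thm:recurrence} assuming Theorem~\ref{thm:main}]
Let $z=(x,0)$. Let $\Theta$ be the set of $\vartheta\in\R/\Z$ for which there are $t_\nu\to+\infty$ with $\Phi_{t_\nu}z\to z$ and $t_\nu\to\vartheta$ modulo $1$. It is non-empty because $z\in L^+(z)$. A diagonal argument shows that it is closed and stable under addition. A non-empty closed subsemigroup of the circle contains $0$. So we can take $t_\nu=n_\nu+o(1)$ with $n_\nu\in\N$, and then $\Phi_{n_\nu}z\to z$.

Suppose that $f(x)\neq0$. There is $\varepsilon>0$ such that, for large $\nu$, the derivative of $I(\cdot,x)$ has constant sign and modulus at least $|f(x)|/2$ on $[n_\nu-\varepsilon,n_\nu+\varepsilon]$. Since $I(n_\nu,x)\to0$, this function has a zero at $n_\nu+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cylinder} assuming Theorem~\ref{thm:main}]
Lift $\theta$ to $\R^d$ and put $m=d+1$, $\om=(\theta,1)$. Take a smooth function $\chi$ supported in $(0,1)$ with $\int\chi=1$, and define
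\[
f(y,u):=\chi(u)\,\psi(y-u\theta),\qquad y\in\T^d,\ 0\le u\le1 .
\]
Then $f\in C^r(\T^m)$ has zero mean, and $I(1,(y,0))=\psi(y)$. So $\Phi_1$ restricts to $S$ on the cross-section $Z_0:=\{u=0\}$. If $f$ is a coboundary, so is $\psi$. The Birkhoff sums of $\psi$ differ from the integrals of $f$ at nearby times by a bounded amount.

If $z,z'\in Z_0$ and $\Phi_{t_\nu}z\to z'$, then $\|t_\nu\|\to0$. Hence the forward and backward limit sets of $z$ under $S$ are $L^\pm(z)\cap Z_0$. Finally, $\Omega\mapsto\Omega\cap Z_0$ is an inclusion-preserving bijection between the closed invariant sets of the flow and those of $S$, with inverse $\Omega_0\mapsto\bigcup_{0\le t\le1}\Phi_t\Omega_0$. All the assertions now follow by intersecting with $Z_0$.
\end{proof}

\section{Small divisors and the almost period lemma}\label{sec:divisors}
This section is purely arithmetical. We sort the small divisors $k\cdot\om$ with $|k|\le M$ into at most $m$ well separated blocks, and find a short almost period for each block. Sorting resonances by their rank in this way is familiar from averaging theory; see for instance \cite{Lo}.

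In this section $|\om|=1$. We fix an integer $M\ge m\cdot m!$ and put
\[
N:=M^{m+1},\qquad K:=\{k\in\Z^m:0<|k|\le M\}.
\]

\subsection{Successive minima}
Let $V_0:=\{0\}$. For $j=1,\dots,m$, choose $k_j\in K\sm V_{j-1}$ with $|k_j\cdot\om|$ minimal, and set
\[
V_j:=V_{j-1}+\R k_j,\qquad \lam_j:=|k_j\cdot\om|,\qquad K_j:=K\cap(V_j\sm V_{j-1}).
\]
Then $0<\lam_1\le\dots\le\lam_m$, and $K_1,\dots,K_m$ partition $K$ into symmetric sets.

\begin{lem}\label{lem:Cramer}
There are real numbers $\xi_j$ with $\lam_j/N\le|\xi_j|\le\lam_j$ such that, for every $j$ and every $k\in K_j$,
\begin{equation}\label{eq:Cramer}
k\cdot\om=\sum_{l\le j}c_l\xi_l\quad\text{with }c_l\in\Z,\quad\sum_{l\le j}|c_l|\le N .
\end{equation}
Moreover,
\begin{equation}\label{eq:band}
\lam_j\le|k\cdot\om|\le N\lam_j\quad(k\in K_j),\qquad\text{and}\qquad N^{-1}\le\lam_m\le1 .
\end{equation}
\end{lem}
\begin{proof}
Let $\Delta:=|\det(k_1,\dots,k_m)|$, so that $1\le\Delta\le m!M^m\le N$. Put $\xi_j:=k_j\cdot\om/\Delta$. By Cramer's rule, $\Delta k=\sum_lc_lk_l$ with integers $|c_l|\le m!M^m$, and $c_l=0$ for $l>j$ when $k\in V_j$. This gives \eqref{eq:Cramer}, and with it $|k\cdot\om|\le N\lam_j$. The bound $|k\cdot\om|\ge\lam_j$ holds by the choice of $k_j$.

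Some standard basis vector lies outside $V_{m-1}$, so $\lam_m\le1$. Some standard basis vector $k$ has $|k\cdot\om|=1$, so $1\le N\lam_m$.
\end{proof}

\subsection{Cuts and almost periods}
For $0\le j\le m$ put
\[
\sigma_j:=N^{-7\cdot4^{m-j}} .
\]
Thus $\sigma_{j+1}=\sigma_j^{1/4}$, $\sigma_m=N^{-7}$, and
\begin{equation}\label{eq:slack}
\sigma_j^{1/9}\le N^{-3}\qquad(0\le j<m).
\end{equation}

\begin{defn}
An index $j\in\{1,\dots,m-1\}$ is a \textit{cut} if $\lam_j\le\sigma_j^2\lam_{j+1}$. The indices $0$ and $m$ are also declared to be cuts.
\end{defn}

\begin{lem}[The almost period lemma]\label{lem:period}
Let $a<b$ be consecutive cuts. There is a real number $T=T(a,b)$ such that:
\begin{enumerate}
\item[(i)] $1\le\lam_bT\le\sigma_b^2/(N^2\sigma_a)$;
\item[(ii)] if $a\ge1$, then $\lam_aT\le\sigma_a/N^2$;
\item[(iii)] $\|T\,k\cdot\om\|\le N\sigma_b^2\,|k\cdot\om|/\lam_b$ for all $k\in K_{a+1}\cup\dots\cup K_b$;
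\item[(iv)] if $b=m$, then $\|T\om\|\le N\sigma_m^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $p:=b-a$, and $\delta_j:=\sigma_b^2\lam_j/\lam_b<1$ for $a<j\le b$. Minkowski's theorem on linear forms \cite[Appendix B]{Ca} gives an integer $q$ with
\[
1\le q\le\prod_{a<j<b}\delta_j^{-1},\qquad \bigl\|q\,\xi_j/|\xi_b|\bigr\|<\delta_j\quad(a<j<b).
\]
When $p=1$ we take $q=1$. Let $T:=q/|\xi_b|$. Then $1\le\lam_bT\le Nq$ by Lemma~\ref{lem:Cramer}.

No index $j$ with $a<j<b$ is a cut, so $\lam_{j+1}/\lam_j<\sigma_j^{-2}$ for these $j$. Using $\sigma_{a+n}=\sigma_a^{4^{-n}}$ and $\sum_{n\ge1}2n4^{-n}=8/9$, we get
\[
q\le\sigma_b^{-2(p-1)}\prod_{a<j<b}\Bigl(\frac{\lam_{j+1}}{\lam_j}\Bigr)^{j-a}
\le\sigma_b^2\prod_{n=1}^p\sigma_{a+n}^{-2n}\le\sigma_b^2\,\sigma_a^{-8/9}.
\]
Together with \eqref{eq:slack}, this proves (i).

If $a\ge1$, then $\lam_a\le\sigma_a^2\lam_{a+1}$, and (i) gives
\[
\lam_aT\le\sigma_a^2\,\frac{\lam_{a+1}}{\lam_b}\,\lam_bT\le\frac{\sigma_a}{N^2}\,\delta_{a+1}.
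\]
This proves (ii). It also shows that $|T\xi_l|\le\delta_{a+1}$ for $1\le l\le a$.

The numbers $\delta_j$ are non-decreasing and $T\xi_b$ is an integer. We have therefore shown that
\[
\|T\xi_l\|\le\delta_j\qquad\text{whenever } 1\le l\le j\text{ and }a<j\le b .
\]
By \eqref{eq:Cramer}, $\|T\,k\cdot\om\|\le N\delta_j$ for all $k\in K_1\cup\dots\cup K_j$ and $a<j\le b$. For $k\in K_j$ we have $\lam_j\le|k\cdot\om|$, and (iii) follows. Taking $j=b=m$ and letting $k$ run through the standard basis gives (iv).
\end{proof}

\section{Proof of Theorem~\ref{thm:DK}}\label{sec:DK}
We first explain the idea. The cuts split the integral into blocks oscillating on very different time scales, and we treat them from the slowest to the fastest. Suppose that the blocks already treated have a very small derivative at $t=0$. Then they are negligible during one almost period of the next block. All faster blocks have comparatively small amplitude. So the next block inherits the lower bound on $I$ for positive times, and by almost periodicity it obeys a similar bound for negative times. It is thus close to a minimum at $t=0$, and its derivative there is small too. This last step is the classical inequality of Landau and Glaeser (see \cite{Gl}). When only the fastest block remains, its almost period is the time we want.

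\begin{proof}[Proof of Theorem~\ref{thm:DK}]
After rescaling time we may assume that $|\om|=1$. For each $M\ge m\cdot m!$, let $T_M:=T(a,m)$ be the number given by Lemma~\ref{lem:period} for the last pair $a<m$ of consecutive cuts. It depends only on $\om$ and $M$. We have $T_M\ge1/\lam_m\ge1$ and $\|T_M\om\|\le N^{-13}$. A finite accumulation point $T_*\geq1$ of the sequence $(T_M)$ would satisfy $T_*\om\in\Z^m$, which is impossible since $m\ge2$. Hence $T_M\to\infty$.

Put $R:=7(m+1)4^m$, so that $\sigma_0=M^{-R}$. Since $r-R>m$ and $\hat f(k)=O(|k|^{-r})$, we may multiply $f$ and $C$ by a positive constant and assume that
\begin{equation}\label{eq:normal}
2\pi\sum_{k\ne0}|k|^R|\hat f(k)|\le1 .
\end{equation}
We will show that if $N\ge C+2$, then
\begin{equation}\label{eq:goal}
|I(T_M,y)|\le2N^{-12}\qquad\text{for all }y\in Y_C .
\end{equation}

Fix such $M$ and $y$. Write $e(t):=e^{2\pi it}$. Put $v_0:=0$ and, for $1\le j\le m$,
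\[
v_j(t):=\sum_{k\in K_1\cup\dots\cup K_j}\hat f(k)\,e(k\cdot y)\,\frac{e(t\,k\cdot\om)-1}{2\pi i\,k\cdot\om}.
\]
These functions are real and vanish at $0$. Write $I(t,y)=h(t)+v_m(t)$, so that $h$ is the contribution of the frequencies with $|k|>M$. From \eqref{eq:normal} and \eqref{eq:band} we obtain, for all real $t$,
\begin{align}
|h(t)|&\le\sigma_0|t|,\label{eq:tail}\\
|v_m(t)-v_b(t)|&\le1/\lam_{b+1}&&(0\le b<m),\label{eq:fast}\\
|v_b''(t)-v_a''(t)|&\le N\lam_b&&(0\le a<b\le m).\label{eq:second}
\end{align}
If $a<b$ are consecutive cuts, $T=T(a,b)$ and $U:=v_b-v_a$, then Lemma~\ref{lem:period}(iii) and the inequality $|e(t)-1|\le2\pi\|t\|$ give
\begin{equation}\label{eq:almost}
|U(t+T)-U(t)|\le N\sigma_b^2/\lam_b\qquad(t\in\R).
\end{equation}

Call a cut $a<m$ \textit{flat} if $|v_a'(0)|\le3N\sigma_a$. The cut $0$ is flat.

\begin{claim}\label{claim:slow}
Let $a<b$ be consecutive cuts with $a$ flat, and let $T=T(a,b)$. Then
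\[
|h(t)+v_a(t)|\le\sigma_b^2/\lam_b\qquad(0\le t\le T).
\]
\end{claim}
\begin{proof}
If $a\ge1$, then $|v_a''|\le N\lam_a$ by \eqref{eq:second}. So on $[0,T]$, by Lemma~\ref{lem:period}(ii),
\[
|v_a'|\le3N\sigma_a+N\lam_aT\le(3N+1)\sigma_a .
\]
The resulting bound on $|v_a'|$ also holds for $a=0$. By \eqref{eq:tail}, and since $N\geq4$,
\[
|h(t)+v_a(t)|\le(3N+2)\sigma_aT\le N^2\sigma_aT .
\]
Now apply Lemma~\ref{lem:period}(i).
\end{proof}

\begin{claim}\label{claim:flat}
Let $a<b<m$ be consecutive cuts. If $a$ is flat, then so is $b$.
\end{claim}
\begin{proof}
Let $T=T(a,b)$, $U=v_b-v_a$ and $A:=\sigma_b^2/\lam_b$. Since $b$ is a cut and $\lam_{b+1}\le1$, we have
\[
1\le1/\lam_{b+1}\le A .
\]
For $0\le t\le T$, the hypothesis $y\in Y_C$, Claim~\ref{claim:slow} and \eqref{eq:fast} give
\[
U(t)=I(t,y)-\bigl(h(t)+v_a(t)\bigr)-\bigl(v_m(t)-v_b(t)\bigr)\ge-C-2A\ge-NA .
\]
By \eqref{eq:almost} it follows that
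\[
U(t)\ge-2NA\qquad(-T\le t\le T).
\]
Take $t=\pm\sigma_b/\lam_b$, with the sign chosen so that $tU'(0)\le0$. Then $|t|\le T$ by Lemma~\ref{lem:period}(i). Taylor's formula and \eqref{eq:second} give
\[
-2NA\le U(t)\le-|U'(0)|\,\frac{\sigma_b}{\lam_b}+\frac{NA}{2}.
\]
Thus $|U'(0)|\le\frac52N\sigma_b$. Since $\sigma_a\le\sigma_b^4\le\sigma_b/6$, we conclude that
\[
|v_b'(0)|\le3N\sigma_a+\tfrac52N\sigma_b\le3N\sigma_b .\qedhere
\]
\end{proof}

By induction, the last cut $a<m$ is flat. Apply Claim~\ref{claim:slow} with $b=m$ and $t=T_M$, and \eqref{eq:almost} with $b=m$ and $t=0$. Using $\lam_m\ge1/N$, we obtain
\[
|I(T_M,y)|\le|h(T_M)+v_a(T_M)|+|v_m(T_M)-v_a(T_M)|\le\frac{(N+1)\sigma_m^2}{\lam_m}\le2N^{-12}.
\]
This is \eqref{eq:goal}.
\end{proof}

\begin{rem}
Lemma~\ref{lem:period}(i) gives $T_M\le1/\sigma_0=N^{7\cdot4^m}$. So the convergence in Theorem~\ref{thm:DK} has a polynomial rate whose exponent does not depend on $\om$. Namely, for all large $\nu$ and all $y\in Y_C$,
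\[
\|T_\nu\om\|+|I(T_\nu,y)|\le T_\nu^{-4^{-m}} .
\]
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
In this section $f\in C^r(\T^m)$ with $r\ge m4^{m+2}$. Theorem~\ref{thm:DK} shows that an orbit which is bounded below is recurrent. We first prove that its limit set contains a whole vertical ray. Otherwise an isolated piece of the limit set would be locally invariant under arbitrarily small translations. The dimension of the subspace preserving this piece is then forced to jump until it equals $m$, and this makes $f$ a coboundary.

Theorem~\ref{thm:DK} says nothing directly about an orbit which oscillates unboundedly. Such an orbit, however, accumulates at every height on orbits that are bounded below, and it inherits their rays. A jump in dimension is combined with inheritance from accumulation points in a similar way for diagonal flows on the space of grids in \cite[\S\S2, 5, 6]{MRS}.

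\subsection{Local invariance and the jump in dimension}
Let $B\subset\R^m$ be an open Euclidean ball centred at $0$, and let $E\subset B$ be a relatively closed set containing $0$. Call $u\in\R^m$ \textit{admissible} if
\[
v\in E\ \text{ and }\ v+u\in B\quad\Longrightarrow\quad v+u\in E .
\]
Since $B$ is convex, a positive integer multiple of an admissible vector is admissible.

\begin{lem}\label{lem:jump}
Suppose that $t\om$ is admissible for all sufficiently small $|t|$. Suppose also that there are $T_\nu\to\infty$ and $p_\nu\in\Z^m$ such that $w_\nu:=T_\nu\om-p_\nu$ tends to $0$ and both $w_\nu$ and $-w_\nu$ are admissible. Then $E=B$.
\end{lem}
\begin{proof}
All vectors of the line $\R\om$ are admissible. Among the linear subspaces that contain $\om$ and consist of admissible vectors, let $V$ have maximal dimension. It suffices to show that $V=\R^m$, so suppose that $V$ is proper.

Then $p_\nu\notin V$ for infinitely many $\nu$. Otherwise a tail of the sequence $(p_\nu)$ would span a proper rational subspace containing $\om=\lim p_\nu/T_\nu$, contrary to our standing assumption on $\om$. Let $w_\nu^\perp$ be the component of $w_\nu$ orthogonal to $V$, and let $\rho_\nu$ be its Euclidean length. Since $\om\in V$, we may pass to a subsequence along which $\rho_\nu>0$ and $w_\nu^\perp/\rho_\nu$ converges to a unit vector $\zeta\perp V$.

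We show that every vector $u=u'+t\zeta$ with $u'\in V$ and $t\ne0$ is admissible. Changing the signs of $\zeta$ and of all $w_\nu$ if necessary, we may assume that $t>0$. Put $n_\nu:=\lceil t/\rho_\nu\rceil$ and $u_\nu:=u'+n_\nu w_\nu^\perp$. Then $u_\nu\to u$.

Let $v\in E$ with $v+u\in B$, and consider the points
\[
v_j:=v+\frac j{n_\nu}\,u_\nu\qquad(0\le j\le n_\nu).
\]
The segment from $v$ to $v+u$ is a compact subset of $B$. So for large $\nu$, all the points $v_j$ and $v_j+w_\nu$ lie in $B$. Moreover,
\[
v_{j+1}-(v_j+w_\nu)=u'/n_\nu+w_\nu^\perp-w_\nu\in V .
\]
Using alternately the admissibility of $w_\nu$ and of the vectors of $V$, we find that all the $v_j$ lie in $E$. In particular $v+u_\nu\in E$, and in the limit $v+u\in E$.

Thus $V+\R\zeta$ consists of admissible vectors, which contradicts the maximality of $\dim V$.
\end{proof}

\subsection{Orbits that are bounded below}
\begin{prop}\label{prop:ray}
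Suppose that $f$ is not a coboundary and that $x\in Y_C$ for some $C$. Then
\[
\{c\in\R:(x,c)\in L^+(x,0)\}=[0,\infty).
\]
\end{prop}
\begin{proof}
Let $\Omega:=L^+(x,0)\subset\T^m\times[-C,\infty)$, and let $\Sigma$ be the set on the left. It is closed, and it contains $0$ by Theorem~\ref{thm:DK}. If $c\in\Sigma$, then by \eqref{eq:inherit},
\begin{equation}\label{eq:up}
\tau_c\Omega=L^+(x,c)\subset\Omega .
\end{equation}
So $\Sigma$ is stable under addition. As it is bounded below, $\Sigma\subset[0,\infty)$. If $0$ is not isolated in $\Sigma$, then $\Sigma=[0,\infty)$ and we are done.

Suppose instead that $\Sigma\cap(-\infty,2c]=\{0\}$ for some $c>0$. The set $\Omega\cap\{s\le2c\}$ is compact, so there is an open ball $B\subset\R^m$ centred at $0$ such that
\begin{equation}\label{eq:gap}
v\in B,\quad(x+v,s)\in\Omega,\quad s\le2c\quad\Longrightarrow\quad|s|\le c .
\end{equation}
Put
\[
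E:=\{v\in B:(x+v,s)\in\Omega\text{ for some }s\in[-c,c]\}.
\]
This set is relatively closed in $B$ and contains $0$. By \eqref{eq:gap} and the invariance of $\Omega$, a vector $u\equiv t\om\pmod{\Z^m}$ is admissible as soon as
\begin{equation}\label{eq:adm}
|I(t,x+v)|\le c\qquad\text{for all }v\in E .
\end{equation}
Condition \eqref{eq:adm} holds when $|t|\max|f|\le c$.

For $v\in E$, the invariance of $\Omega$ gives $I(t,x+v)\ge-C-c$ for all $t\in\R$. By \eqref{eq:twosided}, condition \eqref{eq:adm} therefore also holds for $t=\pm T_\nu$ when $\nu$ is large. Taking for $p_\nu$ the integer point nearest to $T_\nu\om$, we see that Lemma~\ref{lem:jump} applies. Hence $E=B$. By Lemma~\ref{lem:cob}(b), $f$ is a coboundary, which is a contradiction.
\end{proof}

\subsection{Orbits that oscillate}
\begin{lem}\label{lem:last}
Suppose that $I(\cdot,x)$ is unbounded above and below on $[0,\infty)$. Then for each $c\in\R$ there is $y\in Y_0$ with $(y,c)\in L^+(x,0)$.
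\end{lem}
\begin{proof}
Given $n\in\N$, choose $n<t'<t''$ with $I(t',x)<c$ and $I(t'',x)>c+n\max|f|$. Let $t_n$ be the last time in $[t',t'']$ at which $I(\cdot,x)=c$. Then $t''-t_n>n$, so the point $y_n:=x+t_n\om$ satisfies
\[
I(t,y_n)=I(t_n+t,x)-c\ge0\qquad(0\le t\le n).
\]
Any accumulation point $y$ of $(y_n)$ has the required properties.
\end{proof}

\begin{prop}\label{prop:dense}
If $I(\cdot,x)$ is unbounded above and below on $[0,\infty)$, then $L^+(x,0)=Z$.
\end{prop}
\begin{proof}
The hypothesis implies that $f$ is not a coboundary. By Lemma~\ref{lem:last}, for each $n\in\N$ there is $y_n\in Y_0$ with $(y_n,-n)\in L^+(x,0)$. Proposition~\ref{prop:ray} and \eqref{eq:inherit} give
\[
\{y_n\}\times[-n,\infty)\subset L^+(y_n,-n)\subset L^+(x,0).
\]
If $y$ is an accumulation point of $(y_n)$, then $L^+(x,0)$ contains the whole fibre $\{y\}\times\R$. By invariance it contains the fibres above all the points $y+t\om$. The union of these fibres is dense in $Z$.
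\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z=(x,0)$. If $I(\cdot,x)$ is bounded below or above on $[0,\infty)$, then $z\in L^+(z)$ by Theorem~\ref{thm:DK}, applied to $f$ or to $-f$. Otherwise $z\in L^+(z)$ by Proposition~\ref{prop:dense}. Since $L^+(z)$ is closed and invariant, it equals the closure of the orbit of $z$. The same holds for $L^-(z)$ by the time reversal of \S\ref{sec:sym}, and for points of any height by vertical translation.

Now suppose that $f$ is not a coboundary. By Lemma~\ref{lem:cob}(a), exactly one of the three alternatives for $I(\cdot,x)$ occurs. In the first, $\Omega=Z$ by Proposition~\ref{prop:dense}.

In the second, $\Omega=L^+(z)$ is closed and its heights are bounded below. By Proposition~\ref{prop:ray} and \eqref{eq:up}, $\tau_c\Omega\subset\Omega$ for all $c\ge0$. Therefore
\[
\Omega=\{(y,s):s\ge\varphi(y)\},\qquad\text{where}\quad\varphi(y):=\inf\{s:(y,s)\in\Omega\}
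\]
and $\inf\varnothing=+\infty$. The function $\varphi$ is lower semicontinuous because $\Omega$ is closed. It satisfies $\varphi(y+t\om)=\varphi(y)+I(t,y)$ because $\Omega$ is invariant. Proposition~\ref{prop:ray} gives $\varphi(x)=0$. By Lemma~\ref{lem:cob}(b), each closed set $\{\varphi\le a\}$ has empty interior, so $\varphi=+\infty$ on a residual set. The third alternative reduces to the second on replacing $f$ by $-f$.

Finally, a minimal set would be the closure of an orbit, hence a vertical translate of a set $\Omega$ of one of the three types. In the second case $\tau_1\Omega$ is a smaller non-empty closed invariant set, and in the third case $\tau_{-1}\Omega$ is. In the first case $\Omega=Z$ contains, by Lemma~\ref{lem:last}, a point whose orbit closure is of the second type and so is not all of $Z$. Thus there is no minimal set.
\end{proof}

\end{document}
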